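# Geodesic triangulations with and without curvature assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hass and Scott proved that a good triangulation of a nonpositively curved closed surface of negative Euler characteristic is isotopic to an energy-minimizing geodesic triangulation. We prove this for every Riemannian metric on every closed surface with $\chi\le0$. When $K\le 0$, we determine the diffeomorphism type of the space of geodesic triangulations. We also show that this space can be disconnected for metrics without conjugate points whose positive curvature is arbitrarily small.

## 1. Introduction

Let $S$ be a closed connected surface with $\chi(S)\le0$, orientable or not, with a smooth Riemannian metric of curvature $K$. Let $\tilde S$ be its universal cover. The deck group $\Gamma$ is infinite and not cyclic.

Let $G\subset S$ be a finite, piecewise smoothly embedded graph with vertex set $V$, and put $n=|V|$. Call $G$ *admissible* if its preimage $\tilde G\subset\tilde S$ is 3-connected and has no loops or multiple edges.

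A triangulation $T$, not necessarily simplicial, is *good* [HS] if its lift has no loops or multiple edges. Its 1-skeleton is then admissible. Indeed, the lift is a simplicial triangulation of the plane. The complement of the subcomplex spanned by at most two vertices is connected, and it deformation retracts onto the subcomplex spanned by the other vertices.

Let $\mathcal I$ be the set of restrictions to $G$ of homeomorphisms of $S$ isotopic to the identity. A map $f:G\to S$ is *geodesic* if each edge, parametrized by $[0,1]$, is a constant-speed geodesic. These geodesics may be constant and need not be minimizing. For a triangulation $T$ with 1-skeleton $G$, let $X(T)$ be the space of geodesic maps in $\mathcal I$.

A directed edge $e$ has origin $o(e)$, terminus $t(e)$, and initial velocity $\xi_e=\xi_e(f)$. Given weights $p_e>0$ on directed edges, a geodesic map is *$p$-balanced* if
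$$\sum_{o(e)=v}p_e\xi_e=0\qquad\text{for all }v\in V .$$
For weights $w_e>0$ on undirected edges, put
$$E_w(f)=\sum_e w_e\,\mathrm{length}(f|_e)^2 .$$
The $w$-balanced geodesic maps are called *harmonic*. The simplicial energy of [HS] is $E_w$ for particular weights.

### Previous results

* Colin de Verdière [CdV] and Hass–Scott [HS, Theorem 10.5] proved that harmonic geodesic triangulations exist when $K\le0$. Hass–Scott also proved that $X(T)$ is connected when $K<0$ [HS, Theorem 10.14].
* For simplicial triangulations of orientable surfaces with $K<0$, Luo–Wu–Zhu [LWZ1] extended the embedding theorem to directed weights and proved that $X(T)$ is contractible. Luo–Rao–Wu–Zhu [LRWZ] proved that it is homeomorphic to $\mathbb R^{2n}$.
* Luo–Luo [LL] extended the embedding theorem to essentially 3-connected graphs on hyperbolic surfaces.
* For flat tori, $X(T)$ is homotopy equivalent to a torus [EL, LWZ2].

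All of these results assume $K\le0$. The round sphere, which we do not consider, is the subject of a recent preprint of Cerf [C].

### New results

**Theorem A.** *Let $S$ carry an arbitrary smooth Riemannian metric, let $G$ be admissible, and let $w>0$. The infimum of $E_w$ over the piecewise smooth members of $\mathcal I$ is attained by a harmonic geodesic embedding. All angles between consecutive edges of this embedding are less than $\pi$. In particular, every good triangulation is isotopic to a geodesic one.*

This is the discrete counterpart of the Jost–Schoen theorem on harmonic diffeomorphisms [JS]. In this generality we do not claim that the minimizer is unique, or that it minimizes in its homotopy class.

**Theorem B.** *If $K\le0$ and $T$ is good, then $X(T)$ is diffeomorphic to*

* *$\mathbb R^{2n}$, if $\chi(S)<0$;*
* *$S^1\times S^1\times\mathbb R^{2n-2}$, if $S$ is a torus;*
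* *$S^1\times\mathbb R^{2n-1}$, if $S$ is a Klein bottle.*

Compared with [LRWZ], this allows vanishing curvature, nonorientable surfaces and nonsimplicial triangulations, and it gives a diffeomorphism. Hass and Scott observed that the gradient flow of $E_w$ can leave $X(T)$. We construct an explicit function whose downward gradient flow stays in $X(T)$ and whose critical points are exactly the harmonic maps.

Unlike existence, connectedness does not survive the removal of the curvature hypothesis, even when geodesic arcs are unique in their homotopy classes.

**Theorem C.** *Let $\chi(S)<0$ and $\varepsilon>0$. There are a smooth metric on $S$ and a good one-vertex triangulation $T$ such that:*

1. *the metric has no conjugate points, and its geodesic flow is Anosov;*
2. *$-1-\varepsilon\le K\le\varepsilon$, and the area is within $\varepsilon$ of $2\pi|\chi(S)|$;*
3. *$X(T)$ is disconnected.*

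*Moreover, $T$ lifts to a simplicial triangulation $\hat T$ of a finite cover for which $X(\hat T)$ is disconnected.*

### Quoted results

Besides textbook material, we use the following.

**(Tutte–Floater [T, F].)** Give the edges of a simplicial disc positive weights $c_{ij}$. Fix its boundary vertices, in order, at the corners of a strictly convex plane polygon. Then the minimizer of $\sum c_{ij}|y_i-y_j|^2$ extends to a piecewise linear homeomorphism onto the polygon.

**(Yagasaki [Y].)** Given an embedding of a finite graph in $S$, every embedding sufficiently uniformly close to it is ambient isotopic to it.

**(Baer–Epstein [Ep].)** A homeomorphism of $S$ homotopic to the identity is isotopic to the identity.

**(Eberlein [Eb].)** A closed manifold without conjugate points has Anosov geodesic flow if no nonzero perpendicular Jacobi field is bounded on $\mathbb R$.

## 2. Balanced limits of embeddings

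The following lemma is used for both Theorem A and Theorem B. The metric is arbitrary.

**Lemma 1.** *Let $G$ be admissible. Let $f$ be a geodesic map that is $p$-balanced for some $p>0$ and is a uniform limit of maps $f_k\in\mathcal I$. Then $f\in\mathcal I$, and all angles between consecutive edges are less than $\pi$.*

*Proof.* For any point $x\in G$, let $D(x)$ be the set of unit initial vectors of the nonconstant half-edges leaving $x$. An interior point of an edge has two half-edges.

If $D(x)\neq\emptyset$, then a combination of all its elements with positive coefficients vanishes. So either $D(x)$ is an antipodal pair, or it lies in no closed semicircle. In the second case $x$ is a vertex, which we call *branching*.

The map $f$ is homotopic to the inclusion. It therefore has a $\Gamma$-equivariant lift $\tilde f:\tilde G\to\tilde S$. It is also surjective on fundamental groups, since $\tilde G$ is connected.

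**Step 1.** *If $x\ne y$, $f(x)=f(y)$, and $D(x),D(y)$ are nonempty, then they are the same antipodal pair.*

Let $B$ be a ball of small radius $r$ about $f(x)$. On each nonconstant half-edge at $x$ or $y$, take the initial segment whose image has length $2r$. For small $r$ these segments form two disjoint stars in $G$.

For large $k$, map the stars by $f_k$ and cut each leg where it first meets $\partial B$. This gives two disjoint trees in $B$. By the Jordan curve theorem their endpoints do not alternate, so they lie in two complementary arcs of $\partial B$.

Passing to a subsequential limit, $D(x)$ and $D(y)$ lie in complementary closed arcs of the unit circle. Neither set fits in an arc of length less than $\pi$. So both arcs are semicircles, and both sets equal their common pair of endpoints.

**Step 2.** *If $v\in\tilde G$ is branching, then $\tilde f^{-1}(\tilde f(v))=\{v\}$.*

Let $F=\tilde f^{-1}(\tilde f(v))\setminus\{v\}$. By equivariance, $F$ contains no translate of $v$. Step 1 then shows that $D(y)=\emptyset$ for all $y\in F$, so $\tilde f$ is constant near each such $y$. Thus $F$ is open and closed in the connected space $\tilde G\setminus\{v\}$. Since $\tilde f$ is not constant, $F$ is empty.

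**Step 3.** *Every vertex is branching.*

Near any of its points $q$, the set $N=f(G)$ is a union of radial segments with directions $\bigcup_{f(x)=q}D(x)$. This set of directions is nonempty, because $N$ is connected and is not a point. By Step 1, it is an antipodal pair unless $q$ is the image of a branching vertex.

If there were no branching vertex, $N$ would be a circle and $\Gamma$ would be cyclic. Hence $N$ is a finite graph whose vertices are the images of the branching vertices, and $\tilde G$ has infinitely many branching vertices. Let $\tilde N$ be the preimage of $N$ in $\tilde S$.

Let $C$ be a component of the space obtained from $\tilde G$ by removing the branching vertices. By Step 2, $\tilde f(C)$ lies in one open edge of $\tilde N$. The frontier of $C$ consists of branching vertices mapped to the ends of that edge. By Step 2 again, there are at most two of these. If $C$ contained a vertex, deleting them would separate it from the other branching vertices. This contradicts 3-connectivity.

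**Step 4.** Each open edge of $\tilde G$ now maps as a nonconstant geodesic into an open edge of $\tilde N$, and its ends map to vertices. It therefore maps homeomorphically onto that edge. Two edges with the same image have the same endpoints by Step 2, so they coincide.

Thus $\tilde f$ is injective, and by equivariance so is $f$. Yagasaki's theorem gives $f\in\mathcal I$. The statement about angles is Step 3. ∎

## 3. Proof of Theorem A

As in [HS], we minimize within the isotopy class. The difficulty is that, in the limit, edges might bend around vertices and vertices might collide. We show that the limit is nevertheless geodesic and balanced. The method is local replacement as in [JS], with Tutte's theorem supplying the replacements.

Give the edge $e$ length $1/w_e$, and set $\mathcal D(f)=\int_G|f'|^2$. Then $\mathcal D\ge E_w$, with equality when each edge has constant speed.

Call a closed disc $B$ *generic* for a piecewise smooth embedding $f$ if $f$ is transverse to $\partial B$ and sends no vertex or break point to $\partial B$. Then $G_B=f^{-1}(B)$ is a finite graph. A homeomorphism of $B$ fixing $\partial B$ is isotopic to the identity rel boundary, so composing with it preserves $\mathcal I$.

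**Lemma 2.** *Let $B$ be generic for $f$, and identify it by a chart with a round Euclidean disc, with norm $|\cdot|_0$. Let $u:G_B\to\mathbb R^2$ be Lipschitz and equal to $f$ on $f^{-1}(\partial B)$. For every $\epsilon>0$ there is a homeomorphism $\phi$ of $B$, fixing $\partial B$, such that $\phi\circ f$ is piecewise linear on $G_B$ and*
$$\int_{G_B}|(\phi\circ f)'|_0^2\le\int_{G_B}|u'|_0^2+\epsilon .$$

*Proof.* Choose a topological simplicial triangulation of $B$ containing a subdivision of $f(G_B)$. Its boundary vertices span a strictly convex inscribed polygon. Give weight $1/\ell$ to an edge coming from a segment of $G_B$ of length $\ell$. Give weight $s>0$ to every other edge.

Consider the placement that agrees with $u\circ f^{-1}$ at the vertices in $f(G_B)$ and leaves the other vertices where they are. By Cauchy–Schwarz, its weighted energy is at most $\int|u'|_0^2+Cs$, with $C$ independent of $s$. The Tutte–Floater embedding has no greater energy.

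The straight interior edges of that embedding, together with the arcs of $\partial B$, form a cell decomposition of $B$ isomorphic to the given triangulation. Define $\phi$ to be the identity on $\partial B$. Let it send each interior edge to the corresponding segment, with $\phi\circ f$ affine on each subdivided edge of $G_B$. Extend over the faces, and take $Cs<\epsilon$. ∎

Let $m$ be the infimum in Theorem A. Choose piecewise smooth $f_k\in\mathcal I$, of constant speed on each edge, with $\mathcal D(f_k)=m+\epsilon_k$ and $\epsilon_k\to0$. These maps have a common Lipschitz constant $\Lambda$. After passing to a subsequence they converge uniformly to a map $f$ with $\mathcal D(f)\le m$. By Sard's theorem, almost every small ball about a given point is generic for all $f_k$.

**Step 1: $f$ is piecewise geodesic.** We use the chord replacement of [HS, Lemma 10.2]. For an interval $I=[a,b]$ in an edge, put
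$$\mathrm{ex}_k(I)=\int_I|f_k'|^2-\frac{d(f_k(a),f_k(b))^2}{b-a}\ \ge 0 .$$
If $J\subset I$, then $\mathrm{ex}_k(J)\le \mathrm{ex}_k(I)$. To see this, replace $f_k|_J$ by a minimizing geodesic and note that the resulting path on $I$ still has nonnegative excess.

Let $B$ be a small, strictly convex, generic ball disjoint from the finite set $f(V)$. For large $k$, the set $f_k^{-1}(B)$ is a finite union of intervals. Their images are disjoint arcs, so their pairs of endpoints are unlinked. The geodesic chords with the same endpoints are also disjoint, since two chords that meet cross exactly once and so have linked endpoints.

By the Schoenflies theorem, replacing the arcs by constant-speed chords gives a member of $\mathcal I$. Hence each of these intervals has excess at most $\epsilon_k$. By lower semicontinuity, $f$ has zero excess on every closed interval that it maps into the interior of $B$. So $f$ is a constant-speed geodesic there.

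It follows that each component of $f^{-1}(S\setminus f(V))$ is mapped as a nonconstant geodesic with both ends in $f(V)$. The lengths of such geodesics have a positive lower bound, so there are finitely many components. On each remaining interval $f$ is constant. Thus $G$ has a finite subdivision on whose edges $f$ is geodesic, possibly constant.

**Step 2: $f$ is geodesic and balanced.** Let $x$ be a vertex of this subdivision, of degree $\nu$. Let $\tau$ be the sum of the outgoing velocities of $f$ at $x$. We show that $\tau=0$.

Take normal coordinates at $f(x)$ and a generic ball $B$ of small radius $r$ about $f(x)$. On $B$,
$$(1-Cr^2)|\cdot|_0^2\le|\cdot|^2\le(1+Cr^2)|\cdot|_0^2 .$$
Put $\rho=r/(2\Lambda)$ and $\beta(y)=\max\{0,\rho-d_G(x,y)\}$. For large $k$, the map $f_k$ sends the support of $\beta$ into the interior of $B$.

Fix $a\in\mathbb R^2$ and apply Lemma 2 to $f_k$ with $u=f_k+\beta a$. The resulting embeddings have $\mathcal D\ge m$, so
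$$(1-Cr^2)\int_{f_k^{-1}(B)}|f_k'|_0^2\le(1+Cr^2)\int_{f_k^{-1}(B)}|f_k'+\beta'a|_0^2+\epsilon_k .$$
The integral on the left is bounded independently of $k$ and $r$. Expanding the square gives
$$2\int\beta'\langle f_k',a\rangle_0+\nu\rho|a|^2\ge-C'r^2-\epsilon_k ,$$
with $C'$ independent of $k$ and $r$.

On each of the $\nu$ outgoing segments of length $\rho$ we have $\beta'=-1$, and $f$ is linear there in our coordinates. So the integral tends to $-\rho\langle\tau,a\rangle$ as $k\to\infty$. Taking $a=\tau/\nu$, we obtain
$$\rho|\tau|^2/\nu\le C'r^2 .$$
Since $\rho=r/(2\Lambda)$, letting $r\to0$ gives $\tau=0$.

At a subdivision point, $\tau=0$ says that $f$ is $C^1$. So $f$ is a geodesic on each original edge. At an original vertex, $\tau=\sum w_e\xi_e$, so $f$ is $w$-balanced.

By Lemma 1, $f\in\mathcal I$ and its angles are less than $\pi$. Finally $E_w(f)\le m$, so $f$ is a minimizer. ∎

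## 4. Proof of Theorem B

### 4.1 The manifold of geodesic maps

In this subsection we assume only that the metric has no conjugate points. Any two points of $\tilde S$ are then joined by a unique geodesic.

Let $Y$ be the space of geodesic maps homotopic to the inclusion. An equivariant lift of such a map is determined by the positions of $n$ vertices, and these positions are arbitrary. Two equivariant lifts of the same map differ by an element of the centre $Z$ of $\Gamma$. Thus $Y=\tilde S^n/Z$ is a smooth $2n$-manifold. By Arzelà–Ascoli, subsets of $Y$ with bounded edge lengths are relatively compact.

Orient $\tilde S$, and hence the lifted faces of $T$.

**Lemma 3.** *A map $f\in Y$ lies in $X=X(T)$ if and only if its lift sends the boundary of each face to a nondegenerate, positively oriented geodesic triangle.*

*Proof.* Necessity is clear. For the converse, extend the lift equivariantly by homeomorphisms from the faces to these triangles. Adjacent triangles lie on opposite sides of their common edge, so we obtain a branched covering $S\to S$. It is homotopic to the identity, so it has one sheet, as one sees by computing the degree on an orientable cover. Now apply the Baer–Epstein theorem. ∎

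In particular, $X$ is open in $Y$. The angles of these triangles are less than $\pi$. So for $f\in X$, the vectors $\xi_e$ at each vertex positively span the tangent plane.

### 4.2 Compactness and linearization

For the rest of Section 4, assume $K\le0$. If $\chi(S)=0$, then $S$ is flat by Gauss–Bonnet. As in [LWZ1], we work with directed weights.

**Lemma 4.** *Let $P$ be a compact set of positive directed weights. The maps in $X$ that are $p$-balanced for some $p\in P$ form a compact set.*

*Proof.* By Lemma 1 this set is closed in $Y$, so it suffices to bound edge lengths. Normalize the weights to have sum $1$ at each vertex. They then satisfy $p_e\ge c>0$.

Fix $f_0\in Y$, with edges of length at most $\ell$. Given a $p$-balanced $f$, put
$$h_e(t)=d\big(\tilde f(e(t)),\tilde f_0(e(t))\big),\qquad d_v=d(\tilde f(v),\tilde f_0(v)),\qquad R=\max_v d_v .$$
By equivariance these do not depend on the lifts of $e$ and $v$. Each $h_e$ is convex, so $h_e\le R$.

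If $d_v>0$, the first variation formula and the balance equation give $\sum_{o(e)=v}p_eh_e'(0)\ge-\ell$. By convexity,
$$\sum_{o(e)=v}p_eh_e(t)\ge d_v-\ell\qquad(0\le t\le1).$$
This inequality is trivial if $d_v=0$. Therefore
$$R-h_e(t)\le (R-d_{o(e)}+\ell)/c .$$
Start at a vertex where $d_v=R$ and iterate along edge paths. We obtain a constant $C=C(c,\ell,n)$ such that $R-C\le h_e(t)\le R$ for all $e$ and $t$.

Suppose $\chi(S)<0$. Then $\tilde S$ is Gromov hyperbolic. So there is a constant $C_0$ such that, for any point $q$ and any segment $[a,b]$ with midpoint $z$,
$$d(q,z)\le\max\{d(q,a),d(q,b)\}-\tfrac12d(a,b)+C_0 .$$
Apply this to $\tilde f(e)$ with $q=\tilde f_0(o(e))$. It bounds the length of $f(e)$ by $2(C+2\ell+C_0)$.

Suppose $S$ is flat. Pass to a torus cover, and translate $\tilde f_0$ so that some $d_v$ vanishes. Then $R\le C$, and every edge has length at most $\ell+2C$. ∎

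A tangent vector to $Y$ at $f$ is a family $a=(a_v)$ with $a_v\in T_{f(v)}S$. Let $J_e$ be the Jacobi field along $f(e)$ with end values $a_{o(e)}$ and $a_{t(e)}$. The covariant derivative of $\xi_e$ in the direction $a$ is $J_e'(0)$. Define an endomorphism of $T_fY$ by
$$(\mathcal L_pa)_v=\sum_{o(e)=v}p_eJ_e'(0).$$
The irreducible Markov chain with rates $p_e$ has a stationary measure $\mu_v>0$. Thus, for every $F:V\to\mathbb R$,
$$\sum_e\mu_{o(e)}p_e\big(F(t(e))-F(o(e))\big)=0.\tag{1}$$
Here and in the rest of this section, sums over $e$ run over directed edges.

Let $\mathfrak a$ be the space of parallel vector fields on $S$. Its dimension is $0$, $2$ and $1$ in the three cases of Theorem B.

**Lemma 5.** *For $f\in X$ and $p>0$,*
$$\ker\mathcal L_p=\mathfrak a,\qquad(\operatorname{im}\mathcal L_p)^\perp=\{(\mu_v\,b(f(v)))_v: b\in\mathfrak a\}.$$

*Proof.* Since $K\le0$, we have $(|J_e|^2)''\ge2|J_e'|^2$. Hence
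$$|a_{t(e)}|^2-|a_{o(e)}|^2\ge2\langle a_{o(e)},J_e'(0)\rangle+2\int_0^1(1-t)|J_e'|^2\,dt .$$
Suppose $\mathcal L_pa=0$. Multiply by $\mu_{o(e)}p_e$, sum, and use (1). It follows that every $J_e$ is parallel.

If $a\ne0$, we obtain a nonzero parallel field along $f(G)$, so the holonomy around each face is trivial. This holonomy is rotation by the integral of $K$ over the face. That integral equals the angle sum minus $\pi$, so it lies in $(-\pi,0]$ and must vanish. Thus $K\equiv0$, and the field extends to an element of $\mathfrak a$. Conversely, $\mathfrak a$ clearly lies in the kernel.

If $0\neq b\in\mathfrak a$, then $S$ is flat and $\langle b,J_e'(0)\rangle=\langle b,a_{t(e)}\rangle-\langle b,a_{o(e)}\rangle$. By (1), the family $(\mu_vb)$ is orthogonal to the image. Counting dimensions finishes the proof. ∎

### 4.3 A proper function on $X$

Fix positive undirected weights $w$. For $f\in X$ define
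$$H(f)=\sum_{v\in V}\ \max_{\eta\in T_{f(v)}S}\ \sum_{o(e)=v}w_e\log\big(1+\langle\eta,\xi_e\rangle\big).$$
Each summand is a weighted form of Owen's empirical log-likelihood ratio [O].

The maximum is over the open polygon where the logarithms are defined. This polygon is bounded because the $\xi_e$ positively span. The function being maximized has negative definite Hessian and tends to $-\infty$ at the boundary. So the maximizer $\eta_v$ is unique and depends smoothly on $f$. Put
$$p_e=p_e(f)=\frac{w_e}{1+\langle\eta_{o(e)},\xi_e\rangle}.$$
The equation for the maximizer says that $f$ is $p$-balanced. Consequently $\sum_e(w_e-p_e)=\sum_ep_e\langle\eta_{o(e)},\xi_e\rangle=0$, and
$$H(f)=\sum_e\Big(p_e-w_e-w_e\log\frac{p_e}{w_e}\Big).\tag{2}$$

**$H$ is proper.** Each term of (2) is nonnegative, and tends to infinity as $p_e\to0$ or $p_e\to\infty$. By Lemma 4, the sublevel sets of $H$ are compact.

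**The critical points of $H$ are the harmonic maps in $X$.** A harmonic map has $\eta=0$ and $H=0$, so it is a minimum.

Conversely, differentiating at the maximizers gives $dH(a)=\sum_v\langle\eta_v,(\mathcal L_pa)_v\rangle$. At a critical point, Lemma 5 gives $\eta_v=\mu_vb$ for some $b\in\mathfrak a$. The number $\langle b,\xi_e\rangle$ changes sign when $e$ is reversed. Therefore
$$0=\sum_ew_e\langle b,\xi_e\rangle=\sum_ep_e\langle b,\xi_e\rangle+\sum_e\mu_{o(e)}p_e\langle b,\xi_e\rangle^2 .$$
The first sum on the right vanishes by balance. Hence $b=0$, so $p=w$ and $f$ is harmonic.

**The critical set is a single orbit.** Let $A$ be the trivial group if $\chi(S)<0$. In the flat case, $Z$ is a lattice of translations in $\mathfrak a\subset\mathbb R^2$, and we put $A=\mathfrak a/Z$. This group acts on $S$ by isometries, preserving $X$ and $H$.

Theorem A gives a harmonic map $f_*\in X$. The function $E_w$ is convex on $\tilde S^n$, with Hessian $-2\mathcal L_w$ at $f_*$. It is constant along the geodesic from $f_*$ to any other critical point. The initial velocity of that geodesic therefore lies in $\ker\mathcal L_w=\mathfrak a$. So the harmonic maps form the orbit $Af_*$.

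**The orbit is transversally nondegenerate.** Put $\tau_v=\sum_{o(e)=v}w_e\xi_e=\sum_{o(e)=v}(w_e-p_e)\xi_e$. Near $f_*$, formula (2) gives
$$H\ge c_1|p-w|^2\ge c_2|\tau|^2$$
with $c_1,c_2>0$. The derivative of $\tau$ at $f_*$ is $\mathcal L_w$. By Lemma 5, the Hessian of $H$ is positive definite on any complement of $\mathfrak a$.

**Conclusion.** In the flat case, project the position of one lifted vertex orthogonally to $\mathfrak a$ and reduce modulo $Z$. This is a smooth $A$-equivariant map $X\to A$. So $X\cong A\times X_0$, where $X_0$ is a fibre. If $\chi(S)<0$, put $X_0=X$.

On $X_0$, the function $H$ is proper and nonnegative. It has exactly one critical point, a nondegenerate minimum. The Morse lemma and the gradient flow show that $X_0$ is diffeomorphic to $\mathbb R^{2n-\dim A}$. ∎

## 5. Proof of Theorem C

We construct a collapsed face whose three corners are the same vertex. Moving this vertex also moves the long side of the face. A little positive curvature makes the two motions cancel to first order. A second-order term then creates an isolated region of positions in which the face is positively oriented.

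### Step 1. A hyperbolic surface with a collapsed face

For large $L$, take the convex hyperbolic quadrilateral $Q=P_0P_1P_3P_4$ with

* base $P_1P_3$ of length $2L$ and midpoint $P_2$;
* legs $P_1P_0$ and $P_3P_4$ of length $L$;
* base angles $\pi/4$.

Its top angles are equal, say to $\psi$. Let $d$ be the length of its top side. As $L\to\infty$, we have $\psi\to0$ and $d\to\infty$. This follows by considering the triangles $P_1P_3P_4$ and $P_0P_1P_4$ in turn: each has two long sides whose included angle tends to $\pi/4$.

Glue $P_1P_2$ to $P_4P_3$, and glue $P_2P_3$ to $P_1P_0$. The result is a one-holed torus in which all the $P_i$ become a single point $q$.

For large $L$ there is a Saccheri quadrilateral with summit $d$ and summit angles $\pi/4-\psi$. Its base $d'$ is given by $\cosh(d'/2)=\cosh(d/2)\sin(\pi/4-\psi)$. Glue its legs together, and glue its summit to the top of $Q$. The total angle at $q$ is now
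$$\pi+2\cdot\tfrac\pi4+2\psi+2(\tfrac\pi4-\psi)=2\pi .$$
We have a hyperbolic one-holed torus with geodesic boundary. Attach a hyperbolic surface of the appropriate topological type, or identify antipodal boundary points if $\chi(S)=-1$. This gives a hyperbolic metric $g_0$ on $S$.

The base of $Q$ becomes a unit-speed geodesic $c:[-L,L]\to S$. It is injective except that $c(-L)=c(0)=c(L)=q$. Let $\nu(t)$ be its unit normal pointing into $Q$. The corners at $P_1$ and $P_3$ show that $c'(-L)$ and $c'(L)$ are obtained by rotating $c'(0)$ through $\pi/4$ in opposite senses. Hence $\nu(-L)$ and $\nu(L)$ are linearly independent, and
$$\nu(-L)+\nu(L)=\sqrt2\,\nu(0).\tag{3}$$

Cutting $S$ along $c$ leaves a surface with three geodesic sides and corner angles $\pi/4,\pi/4,\pi/2$. Triangulate it using only these corners as vertices, and straighten the edges. This gives a nondegenerate geodesic triangulation, because the universal cover is convex in $\mathbb H^2$ and its corners are extreme points.

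Insert one more face $\Delta$ along the base, with sides $c|_{[-L,0]}$, $c|_{[0,L]}$ and $c$. We obtain a one-vertex triangulation $T$ and a geodesic map $f_0$ with the following properties.

* The face $\Delta$ is collapsed. All other faces are nondegenerate and positively oriented.
* For every directed edge, $\langle\xi_e,\nu(0)\rangle\le0$, and the inequality is strict for some edges. This holds because no edge leaves $q$ through the interior of the straight angle at $P_2$. In particular,
$$\sum_e\xi_e(f_0)\ne0.\tag{4}$$

The triangulation $T$ is good, since distinct lifted edges map to distinct nondegenerate segments. By residual finiteness, $\Gamma$ has a finite-index normal subgroup avoiding the finitely many nontrivial elements that move a given lifted vertex a combinatorial distance at most $2$. In the corresponding cover, $T$ lifts to a simplicial triangulation $\hat T$. Fix this cover.

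### Step 2. A curvature profile along $c$

We claim that, for large $L$, there are $\kappa\in[0,\varepsilon/2)$ and a smooth even function $\zeta:\mathbb R\to[0,1]$, compactly supported in $\{0<|t|<L\}$, with the following property. Put $K_*=-1+(1+\kappa)\zeta$. Then the even solution of $J''+K_*J=0$ with $J(0)=1$ satisfies
$$J>0\text{ on }[-L,L],\qquad J'(L)>0,\qquad J(L)=1/\sqrt2.\tag{5}$$

First let $\zeta$ be the indicator function of $\{|t|<L-1\}$. Let $\sqrt\kappa=\omega/(L-1)$ with $0\le\omega\le\arccos\frac14$. Then $J(t)=\cos(\sqrt\kappa\,t)$ for $|t|\le L-1$, and
$$J(L-1+s)=\cos\omega\cosh s-\sqrt\kappa\,\sin\omega\sinh s\qquad(0\le s\le1).$$
For large $L$, the first two conditions of (5) hold for all these $\omega$. Also $J(L)>1/\sqrt2$ at $\omega=0$, while $J(L)<\frac14\cosh1<1/\sqrt2$ at the other endpoint. These strict inequalities persist when $\zeta$ is replaced by an $L^1$-close function of the required kind. The intermediate value theorem proves the claim.

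We record two consequences. First, for every $\varphi\in H^1[-L,L]$, with no boundary conditions,
$$\int_{-L}^L(\varphi'^2-K_*\varphi^2)=\int_{-L}^LJ^2\big((\varphi/J)'\big)^2+\frac{J'(L)}{J(L)}\big(\varphi(L)^2+\varphi(-L)^2\big)\ge\lambda\int_{-L}^L\varphi^2\tag{6}$$
for some fixed $\lambda\in(0,1]$.

Second, if $z''+K_*z=-\varphi$, then Green's formula gives
$$z(0)=\frac{z(-L)+z(L)}{\sqrt2}+\int_{-L}^Lk\varphi,\qquad k(t)=\tfrac12J(t)\int_{|t|}^LJ^{-2}.\tag{7}$$
Note that $k>0$ on $(-L,L)$.

### Step 3. The metric

Put $\varepsilon'=\min(\varepsilon,\lambda)/4$. There is a compactly supported smooth function $u$, equal to $z^2/2$ on $[-1,1]$, with $u''\le1$ and with $\min u''$ as close to $0$ as we wish. To construct it, take a convex extension of $z^2/2$ that has second derivative at most $1$ and is linear near $\pm\infty$. Then cut it off at a very large scale.

Let $\rho$ be a compactly supported cutoff equal to $1$ on $[-1,1]$. For $\sigma\in[0,1]$, put
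$$U(t,z)=\zeta(t)\big[(1+\kappa)u(z)+\theta\,(\sigma z-z^3/3)\rho(z)\big].$$
Fix $u$ and a small $\theta>0$ so that, for all such $\sigma$,
$$-\varepsilon'\le U_{zz}\le(1+\kappa)\zeta+\varepsilon'.\tag{8}$$

Let $(t,y)$ be Fermi coordinates along $c$, with $\partial_y=\nu$ on $c$. For small $\delta>0$, define
$$g_\delta=m^2dt^2+dy^2,\qquad m=\cosh y-\delta^2U(t,y/\delta).$$
This changes $g_0$ only in an embedded tube of width $O(\delta)$ about $c(\operatorname{supp}\zeta)$, which stays away from $q$. As $\delta\to0$, we have $g_\delta\to g_0$ in $C^1$. In the tube,
$$K_\delta=-m_{yy}/m=-1+U_{zz}(t,y/\delta)+O(\delta^2).\tag{9}$$
So assertion 2 of the theorem holds for small $\delta$. The constant $\sigma$ will be fixed in Step 5, and $\delta$ is chosen last.

### Step 4. The metric is Anosov

Define $W:S\to\mathbb R$ by $W(c(t))=K_*(t)$ on $c$, and $W=-1$ elsewhere. Let $\gamma$ be a complete unit-speed $g_0$-geodesic. Apart from a countable set of times, $\gamma$ meets $c$ only during full traversals of $c$, in either direction. These traversals have disjoint interiors. So (6) gives
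$$\int\big(\varphi'^2-(W\circ\gamma)\varphi^2\big)\ge\lambda\int\varphi^2\qquad(\varphi\in H^1(\mathbb R)).\tag{10}$$

Along a unit-speed $g_\delta$-geodesic, write $I(\varphi)=\int(\varphi'^2-K_\delta\varphi^2)$. Fix $R>0$. We claim that for small $\delta$, along every such geodesic,
$$I(\varphi)\ge\tfrac\lambda2\int\varphi^2\qquad(\varphi\in H^1_0[0,R]).$$

Otherwise, take counterexamples $\gamma_j,\varphi_j$ with $\delta_j\to0$ and $\int\varphi_j^2=1$. The curvatures are uniformly bounded, so the $\varphi_j$ are bounded in $H^1$. After passing to a subsequence, $\varphi_j\to\varphi$ uniformly and weakly in $H^1$, and $\gamma_j$ converges to a $g_0$-geodesic $\gamma$. By (8) and (9),
$$\limsup_jK_{\delta_j}(\gamma_j(s))\le W(\gamma(s))+\varepsilon' .$$
Fatou's lemma and (10) give $\liminf I(\varphi_j)\ge\lambda-\varepsilon'>\lambda/2$. This contradiction proves the claim.

Choose functions $\vartheta_i$ on $\mathbb R$, each supported in an interval of length $R$, with $\sum\vartheta_i^2=1$ and $\sum\vartheta_i'^2\le\lambda/4$. This is possible for large $R$. For every compactly supported $\varphi$, the standard localization identity gives
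$$I(\varphi)=\sum_iI(\vartheta_i\varphi)-\int\sum_i\vartheta_i'^2\varphi^2\ge\tfrac\lambda4\int\varphi^2 .$$
Hence $g_\delta$ has no conjugate points.

Let $j$ be a bounded solution of $j''+K_\delta j=0$, and put $\vartheta(s)=\rho(s/r)$. Then $I(\vartheta j)=\int\vartheta'^2j^2\to0$ as $r\to\infty$. The last inequality forces $j=0$. Eberlein's theorem now gives assertion 1.

### Step 5. The limiting boundary value problem

A graph $y=y(t)$ is a $g_\delta$-geodesic exactly when
$$y''=mm_y+(m_t/m)y'+2(m_y/m)y'^2 .$$
Substitute $y=\delta z$. The resulting equation for $z$ extends smoothly to $\delta=0$, where it becomes $z''=z-U_z(t,z)$. For $|z|\le1$ this reads
$$z''+K_*z=-\theta\zeta\,(\sigma-z^2).\tag{11}$$

By (6), the Dirichlet problem for $z''+K_*z$ on $[-L,L]$ is invertible. By the implicit function theorem, for small $(z_-,z_+,\sigma)$ equation (11) has a unique small solution with $z(\pm L)=z_\pm$. This solution depends smoothly on the data, and its linearized Dirichlet problem is invertible. By (7),
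$$F_\sigma(z_-,z_+):=z(0)-\frac{z_-+z_+}{\sqrt2}=\theta\int_{-L}^Lk\zeta\,(\sigma-z^2).$$
This function has two properties.

**(a)** $F_0(z_-,z_+)<0$ for small $(z_-,z_+)\ne(0,0)$. Otherwise $z$ would vanish on an interval, hence identically by uniqueness for (11) with $\sigma=0$. Also $F_0(0,0)=0$.

**(b)** $F_\sigma(0,0)>0$ for small $\sigma>0$, because then $z=O(\sigma)$.

We treat $T$ and $\hat T$ together. Consider either one, with vertices $1,\dots,N$, and identify the tangent plane at each vertex with $T_qS$. The face $\Delta$ has $N$ lifts. Let $\Delta_i$ be the lift with middle vertex $i$, and let its long side run from vertex $i^-$ to vertex $i^+$. Both $i\mapsto i^-$ and $i\mapsto i^+$ are permutations.

For small $x=(x_i)\in(T_qS)^N$, put $z_{i,\pm}=\langle x_{i^\pm},\nu(\pm L)\rangle$. Let $z_i$ be the solution of (11) with these boundary values, and set
$$h_i(x)=z_i(0)-\langle x_i,\nu(0)\rangle .$$
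By (3), the linear terms cancel in the sum:
$$\sum_ih_i(x)=\sum_iF_\sigma(z_{i,-},z_{i,+}).\tag{12}$$

The linear map $x\mapsto(z_{i,\pm})$ is injective. By (a), when $\sigma=0$ the sum (12) is negative on a small sphere $|x|=r_0$. By compactness and (b), we can fix $\sigma>0$ so that, for both triangulations,
$$h_i(0)>0\ \text{ for all }i,\qquad \sum_ih_i(x)<0\ \text{ whenever }|x|=r_0.\tag{13}$$

### Step 6. Disconnectedness

For $|x|\le r_0$, let $f_{\delta,x}\in Y$ be the $g_\delta$-geodesic map obtained by moving vertex $i$ to $\exp(\delta x_i)$. For small $\delta$ these maps form a closed coordinate ball $\mathcal B_\delta\subset Y$.

As $\delta\to0$, their edges converge in $C^1$ to those of $f_0$, uniformly in $x$. Indeed, their lifts are minimizing geodesics with converging endpoints, and $g_\delta\to g_0$ in $C^1$. So for small $\delta$, every face other than the $\Delta_i$ is nondegenerate and positively oriented. Also, by (4), no map in $\mathcal B_\delta$ is harmonic for the weights $w\equiv1$.

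In Fermi coordinates along the corresponding lift of $c$, the ends of the long side of $\Delta_i$ are
$$\big(\pm L+O(\delta),\ \delta z_{i,\pm}+O(\delta^2)\big).$$
Its middle vertex is $\big(O(\delta),\ \delta\langle x_i,\nu(0)\rangle+O(\delta^2)\big)$.

The implicit function theorem, applied to the rescaled geodesic equation, gives a geodesic $y=\delta z_i(t)+O(\delta^2)$ joining the two ends, uniformly in $x$. Since there are no conjugate points, this geodesic is the long side. It passes at signed height $\delta h_i(x)+O(\delta^2)$ above the middle vertex. The face $\Delta_i$ is positively oriented exactly when this height is positive.

By (13) and Lemma 3, for small $\delta$ the centre of $\mathcal B_\delta$ lies in $X$, while $\partial\mathcal B_\delta$ is disjoint from $X$. Theorem A with $w\equiv1$ provides a harmonic map in $X$, and this map lies outside $\mathcal B_\delta$. Thus $\partial\mathcal B_\delta$ separates two points of $X$, for both $T$ and $\hat T$. ∎
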